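\documentclass[aps,prd,preprint,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\title{Beam normal single-spin asymmetry in electron-proton scattering:
real photon emission and intermediate states of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two-photon exchange is not the only leading-order source of the beam normal
single-spin asymmetry $B_n$ measured in elastic electron--proton scattering. Events with an
unresolved hard photon contribute at the same order, through the interference of the
Bethe-Heitler amplitude with the absorptive part of the virtual Compton amplitude. For good angular
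or missing mass resolution this term cancels the two-photon exchange integrand point by point in
the accepted region, so that $B_n$ depends on the detector. We obtain the coefficients of the
electron mass logarithms in both terms at all angles, for resonant and nonresonant intermediate
states of any spin and parity. A calorimeter removes half of the double logarithm, and a missing mass cut
removes all of it. For recoil proton detection at forward angles we express $B_n$, for an arbitrary cut,
through the photoabsorption cross section alone. If this cross section is constant, the
coefficient of the logarithm lies between $7/24$ and $1/2$ of its two-photon exchange value. At the
forward A4 kinematics the new term offsets about 20\% of the logarithmic $\Delta(1232)$
contribution, which reduces, but does not remove, the discrepancy with the data.
\end{abstract}

\maketitle

%=====================================================================
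\section{Introduction}

The absorptive part of two-photon exchange (TPE) in electron--proton scattering is probed by the
beam normal single-spin asymmetry
\be
B_n=\frac{\sigma^\uparrow-\sigma^\downarrow}{\sigma^\uparrow+\sigma^\downarrow},
\ee
where the arrows give the beam polarization along the normal $\bm n\propto\bm k\times\bm k'$ to the
scattering plane. Time-reversal invariance forbids such an asymmetry in one-photon
exchange~\cite{DeRujula}. The leading term is of order $\alpha m$, with $m$ the electron mass, and
inelastic intermediate states enhance it by up to two powers of $L=\ln(Q^2/m^2)$.

Following the first measurement by SAMPLE~\cite{SAMPLE}, $B_n$ has been determined with three
kinds of apparatus. The HAPPEX~\cite{HAPPEX}, $Q_{\rm weak}$~\cite{Qweak} and backward angle
G0~\cite{G0b} experiments analyzed the scattered electron magnetically. The A4
experiments~\cite{A4a,A4b,A4c} summed the energy deposited in a cluster of calorimeter crystals. The
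forward angle G0 experiment~\cite{G0f} detected only the recoil proton. The A4 forward data are
significantly smaller in magnitude than the calculations with which they were
compared~\cite{A4c}.

On the theoretical side, Pasquini and Vanderhaeghen~\cite{PV} evaluated the TPE integral with $N$ and
$\pi N$ intermediate states. Afanasev and Merenkov~\cite{AM} related its forward limit to the
photoabsorption cross section, an approach since extended to
nuclei~\cite{Koshchii,Tereshchuk}. The double logarithm was expressed through real Compton amplitudes
by Gorchtein~\cite{Gorchtein} and by Borisyuk and Kobushkin~\cite{BK}. The latter authors also isolated
the single logarithm as an integral over a collinear function, which they evaluated only at its
endpoint. More recently, Ahmed, Blunden and Melnitchouk~\cite{ABM} summed nine resonances of spin 1/2 and
3/2. Their result overshoots the data at beam energies below 1~GeV, and they pointed to higher spins and
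nonresonant states as the missing ingredients.

All of these calculations identify the measured asymmetry with that of the exclusive process
$ep\to ep$. A calorimeter, however, cannot distinguish an electron from a collinear electron--photon
pair, and a recoil detector sees neither. If the photon is hard enough for the $\gamma p$ system to
lie above the pion threshold, the amplitude for $ep\to ep\gamma$ has a strong phase. Its spin
dependence is then of order $\alpha^3$, the same as that from TPE. This mechanism is known for the
target asymmetry in inclusive scattering~\cite{ASW,Goity}, but to our knowledge it has not been
considered for the elastic $B_n$. The radiative corrections studied by Kuraev {\it et al.}~\cite{Kuraev} are of
one order higher in $\alpha$.

In this paper we calculate the missing term. It is relevant to 11 of the 16 data points tabulated in
Ref.~\cite{ABM}. It carries the same mass logarithms as TPE, with the opposite sign, in a power-suppressed
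form of the Kinoshita-Lee-Nauenberg cancellation~\cite{KLN}. We also lift the restriction to low-spin
resonances by finding the collinear functions for an arbitrary hadronic state.
Section~\ref{sec.amp} sets out the kinematics and amplitudes. In Sec.~\ref{sec.asym} we derive the
cancellation and the collinear functions. Results for each type of detector, with estimates for A4
and G0, follow in Sec.~\ref{sec.res}, and Sec.~\ref{sec.con} contains our conclusions. Two
algebraic steps are deferred to the Appendices.

%=====================================================================
\section{Elastic and radiative electron-proton scattering}
\label{sec.amp}

In this section we introduce variables that describe the elastic and radiative processes together,
and list the amplitudes that are needed.

\subsection{Kinematics and definitions}

We consider $e(k)+p(p)\to e(k')+p(p')$ and $e(k)+p(p)\to e(k_1)+\gamma(\ell)+p(p')$. In both cases the
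momentum transfer is defined on the proton side, $q=p'-p$, with $Q^2=-q^2$. We write
\be
K=k-q,\qquad v=K^2-m^2,\qquad S=2k\cdot p,\qquad U=\sqrt{S^2-sQ^2},
\ee
where $s=(k+p)^2$. Elastic events have $K=k'$ and $v=0$, while radiative events have $K=k_1+\ell$ and
missing mass variable $v=2k_1\cdot\ell$. The unit spin vector $n^\mu$ is orthogonal to $k$, $p$ and $K$.

The symbol $k_1$ also denotes the on-shell intermediate electron in TPE. In either role it defines
\be
q_1=k-k_1,\qquad Q_1^2=-q_1^2,\qquad W^2=(p+q_1)^2,\qquad x=1-z=\frac{W^2-M^2}{S},
\ee
with $M$ the proton mass. Inelastic states require $W>M+m_\pi$, or $x>x_{\rm th}>0$. The second photon in
TPE has momentum $q_2=k'-k_1$ and virtuality $Q_2^2=-q_2^2$. We abbreviate
$\dd\Phi=\dd^3\bm k_1/[(2\pi)^3\,2E_1]$.

\subsection{Virtual and real photon amplitudes}

The Born amplitude is $(e^2/Q^2)\,\bar u(k')\slashed J u(k)$, where
$J^\rho=\bar u(p')[G_M\gamma^\rho-F_2(p+p')^\rho/2M]u(p)$ is the elastic proton current. Its
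spin-averaged square is $e^4D/Q^4$, with
\be
D=4U^2\,\frac{G_E^2+\tau G_M^2}{1+\tau}+2Q^4G_M^2,\qquad \tau=\frac{Q^2}{4M^2}.
\ee
Inelastic hadronic states $X$ enter through the tensor
\be
\cW^{\mu\nu}=\sum_X(2\pi)^4\delta^4(p+q_1-p_X)\,
\langle p'|{\cal J}^\mu|X\rangle\langle X|{\cal J}^\nu|p\rangle ,
\ee
where ${\cal J}$ is the electromagnetic current. We use no model for it. We assume only that, at fixed
$W$, the hadronic amplitudes are smooth functions of the remaining momenta in the physical region,
including the real photon points.

Writing each amplitude as ${\cal M}={\cal M}^{\rm disp}+\frac i2{\cal A}$, unitarity gives the
absorptive parts for TPE and for virtual Compton scattering (VCS),
\begin{subequations}
\label{eq.abs}
\begin{align}
{\cal A}_{2\gamma}&=e^4\int\dd\Phi\,
\frac{\bar u(k')\gamma_\mu(\slashed k_1+m)\gamma_\nu u(k)}{Q_1^2Q_2^2}\,\cW^{\mu\nu},\\
{\cal A}_{\rm VCS}&=-e^3\,\epsilon^*_\mu\,\frac{\bar u(k_1)\gamma_\nu u(k)}{Q_1^2}\,\cW^{\mu\nu}.
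\end{align}
\end{subequations}
The second line is the product of the amplitudes for $ep\to eX$ and $X\to p\gamma$. It is the only
absorptive part of the radiative amplitude at order $e^3$. The Bethe-Heitler (BH) amplitude is purely
dispersive,
\be
{\cal M}_{\rm BH}=-\frac{e^3}{Q^2}\,\bar u(k_1)\left[
\frac{\slashed\epsilon^*(\slashed K+m)\slashed J}{v}
-\frac{\slashed J(\slashed k-\slashed\ell+m)\slashed\epsilon^*}{2k\cdot\ell}\right]u(k).
\label{eq.BH}
\ee

%=====================================================================
\section{Beam normal asymmetry at leading order}
\label{sec.asym}

Here we combine the virtual and real photon contributions (Sec.~\ref{ssec.cancel}), evaluate the
collinear functions that control them (Sec.~\ref{ssec.spin}), and extract the mass logarithms
(Sec.~\ref{ssec.logs}).

\subsection{General features}

At fixed $Q^2$ and fixed azimuth of the recoil proton, an experiment counts the elastic events together
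with those radiative events that pass an acceptance function $\Theta$. Parity and time reversal allow a
single-spin dependence only in the interference of dispersive and absorptive
parts~\cite{DeRujula}, whatever the number of final particles. The spin difference of the squared
amplitude is therefore $-\Im\Tr[{\cal A}\,\sigma_n\,{\cal M}^{{\rm disp}\dagger}]$, where $\sigma_n$ acts on
the beam spin. To leading order the denominator is the Born cross section, and
\be
B_n=B_n^{\rm el}+B_n^{2\gamma}+B_n^{\gamma}.
\ee
The first term comes from the proton intermediate state. It is known~\cite{PV,ABM} and has no
radiative counterpart. The inelastic TPE term is
\be
B_n^{2\gamma}=\frac{e^2Q^2}{D}\int\dd\Phi\,\frac{N(k_1;k')}{Q_1^2Q_2^2},
\label{eq.virt}
\ee
where
\be
N(k_1;K)=-\frac14\Im\sum_{p\ \rm spins}
\Tr\big[\gamma_5\slashed n(\slashed k+m)\gamma_\rho(\slashed K+m)\gamma_\mu(\slashed k_1+m)\gamma_\nu\big]
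J^{\rho*}\,\cW^{\mu\nu}.
\label{eq.N}
\ee
The mass-independent part of the trace has an odd number of Dirac matrices, so $N$ is $m$ times a bounded
function.

For the radiative term, note that the recoil phase space is
$\dd^3\bm p'/2p'^0=\dd Q^2\,\dd v\,\dd\phi/(8M|\bm k|_{\rm lab})$. It is multiplied by $2\pi\delta(v)$ for
elastic events and by $2\pi\delta(\ell^2)\,\dd\Phi$ for radiative ones. Since $\cW^{\mu\nu}$ and the full BH
amplitude are each gauge invariant, the photon polarization sum can be replaced by $-g_{\mu\alpha}$. The
interference of ${\cal A}_{\rm VCS}$ with the first term of Eq.~(\ref{eq.BH}) then produces the trace in
Eq.~(\ref{eq.N}) with the opposite overall sign,
\be
B_n^{\gamma}=-\frac{e^2Q^2}{D}\int\dd\Phi\int\dd v\,\delta(\ell^2)\,
\frac{\Theta}{Q_1^2}\left[\frac{N(k_1;K)}{v}+R\right].
\label{eq.real}
\ee

The remainder $R$ has two parts, neither of which has a pole at $v=0$. The first comes from the second term of
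Eq.~(\ref{eq.BH}), and is $m/(k\cdot\ell)$ times a bounded function. The second is the spin-dependent part of
$|{\cal M}_{\rm VCS}|^2$, which is proportional to
$m\,\varepsilon_{\mu\nu\alpha\beta}\,q_1^\alpha n^\beta\,T^{\mu\nu}/Q_1^4$, with $T^{\mu\nu}$ the unpolarized
$\gamma^*p\to\gamma p$ tensor. By parity the antisymmetric part of this tensor is
\be
T^{[\mu\nu]}=t_1\,p^{[\mu}\ell^{\nu]}+t_2\,q_1^{[\mu}p^{\nu]}+t_3\,q_1^{[\mu}\ell^{\nu]} .
\ee
Only $t_1$ survives the contraction, and current conservation gives $t_1=Q_1^2\,t_3/(p\cdot q_1)$, with
$p\cdot q_1\geq x_{\rm th}S/2$. One power of $Q_1^2$ thus cancels. It follows that $R/m$ is bounded as long as the
photon stays away from the beam direction.

\subsection{Cancellation between real and virtual photons}
\label{ssec.cancel}

Suppose that the detector accepts radiative events only at small $v$. Because the photon is hard
($x>x_{\rm th}$), the electron is then either nearly parallel to $k'$ or soft, and the photon moves nearly along
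$k'$. At fixed $Q^2$ and $\phi$ we can expand $K=k'+v\,w+O(v^2)$, where $K^2=m^2+v$ implies $2w\cdot k'=1$.
The photon mass-shell condition becomes
\be
\ell^2=(K-k_1)^2=(1-2w\cdot k_1)\,v-Q_2^2+O(v^2)=0 .
\label{eq.shell}
\ee
In both the collinear and the soft region the coefficient of $v$ tends to $x$, so that $v\simeq Q_2^2/x$. The
coefficient cancels between the Jacobian and the propagator,
\be
\int\dd v\,\delta(\ell^2)\,\frac{N(k_1;K)}{v}=\frac{N(k_1;k')}{Q_2^2}+O(m),
\ee
where the correction is bounded as $Q_2^2\to0$. Adding Eqs.~(\ref{eq.virt}) and (\ref{eq.real}), we obtain the
central result
\be
B_n=B_n^{\rm el}+\frac{e^2Q^2}{D}\int\dd\Phi\;\big[1-\Theta(k_1)\big]\,\frac{N(k_1;k')}{Q_1^2Q_2^2}.
\label{eq.master}
\ee
Here $\Theta(k_1)$ is the acceptance for the radiative event whose electron has momentum $k_1$. In words, every
intermediate electron that the detector would have accepted in a radiative event is removed from the unitarity
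integral.

The terms neglected in Eq.~(\ref{eq.master}) are bounded by a constant times $m\int\dd\Phi\,\Theta/Q_1^2$. They
are $O(m\delta^2)$ for a cone of opening angle $\delta$ about the electron, and $O(mL\mu^2/Q^2)$ for a cut
$v<\mu^2$. The region that is removed, in contrast, contains the pole at $Q_2^2=0$ and is not power suppressed.

\subsection{Intermediate states of arbitrary spin}
\label{ssec.spin}

The logarithms are governed by the two collinear values $N_i=N(zk;k')$ and $N_f=N(zk';k')$, which we need to first
order in $m$. Consider $N_i$ in the rest frame of $X$, with the beam along $\hat{\bm z}$ and
$\bm n=\hat{\bm y}$. The absorbed photon $q_1=xk$ is real. The emitted photon $q_2=k'-zk$ has $Q_2^2=zQ^2$ and lies in
the $xz$ plane at polar angle $\vartheta$, where
\be
q_2^0=\frac{xS-zQ^2}{2W},\qquad |\bm q_2|^2=(q_2^0)^2+zQ^2,\qquad
\cos\vartheta=\frac{q_2^0-WQ^2/S}{|\bm q_2|},\qquad \sin\vartheta=\frac{QU}{S|\bm q_2|}.
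\ee

At the first vertex the time and longitudinal components of the electron current are proportional to $q_1$ up to
$O(m^2)$, and drop out by current conservation. The transverse components, as a matrix between spin states quantized
along $\hat{\bm z}$, are
\be
\bar u(k_1)\bm\gamma_\perp u(k)=\bm\sigma_\perp\sigma_z
\Big[\sqrt{(E_1+m)(E-m)}-\sqrt{(E_1-m)(E+m)}\Big]\simeq\frac{mx}{\sqrt z}\,\bm\sigma_\perp\sigma_z ,
\label{eq.flip}
\ee
with $E=k^0$. This supplies the factor $m$, so the other two vertices can be taken massless. They conserve the
helicity sign $h=\pm$, and are given by $\bar u(k')\gamma u(k)=j_h$ and $\bar u(k')\gamma u(k_1)=\sqrt z\,j_h$, with
\be
j_h^\mu=(U/W,\ Q,\ ihQ,\ U/W).
\ee
Using $\sigma_x\sigma_z\sigma_y=-i$ and $\sigma_y\sigma_z\sigma_y=-\sigma_z$ in the spin trace, we find
\be
N_i=-\frac{mx}{4}\Re\sum_{h,a,a'}\big(b^{h}_{a'a}\big)^*\;
j_{h\mu}\,\cW^{\mu l}_{a'a}\,(\hat{\bm x}-ih\hat{\bm y})^l,\qquad b^h_{a'a}=j_h\cdot J_{a'a}.
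\label{eq.Ni}
\ee
The labels $a,a'=\pm\frac12$ are the proton spin projections along $\bm q_1$ and $\bm q_2$. Reflection in the
scattering plane makes the two helicities contribute equally, so we keep $h=-$ and double the result.

For a photon along $\hat{\bm z}$ we use the polarization vectors $e_{\pm1}=\mp(0,1,\pm i,0)/\sqrt2$ and
$e_0=(|\bm q|,0,0,q^0)/\sqrt{-q^2}$. Those of the emitted photon, $e'_\lambda$, follow by a rotation through $\vartheta$
about $\hat{\bm y}$. Since $j_h\cdot q_2=0$, the current can be expanded in this basis,
\be
j_-^*=\frac{Q}{\sqrt2}\sum_\lambda c_\lambda\,e'_\lambda,\qquad
c_{\pm1}=\pm\cosh\psi-1,\qquad c_0=\sqrt2\sinh\psi,
\ee
where the projections give $\cosh\psi=[(1+z)S-zQ^2]/(2W|\bm q_2|)$ and $\sinh\psi=\sqrt z\,U/(W|\bm q_2|)$.

We next decompose $X$, whether resonant or not, into states of spin $J$ and parity $P$, as was done for the target
asymmetry in Ref.~\cite{BKt}. The helicity amplitudes
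$H_{\lambda a}=\langle X,\lambda+a|e_\lambda\cdot{\cal J}|p,a\rangle$ satisfy
$H_{-\lambda,-a}=P(-1)^{J-1/2}H_{\lambda a}$. Rotating the quantization axis of $X$ from $\bm q_1$ to $\bm q_2$ gives the
Wigner function $d^J_{\lambda+a,\lambda'+a'}(\vartheta)$. The hadronic input is thus
\be
\sigma^J_{\lambda a',a}=\frac{e^2}{2xS}\sum_{X\ {\rm of\ spin}\ J}2\pi\,\delta(W^2-M_X^2)\,
\Re\big[H^*_{\lambda a'}(zQ^2)\,H_{1a}(0)\big],
\ee
normalized so that $\sum_{J,a}\sigma^J_{1a,a}\to2\sigma_\gamma(W)$ as $Q\to0$, with $\sigma_\gamma$ the total photoabsorption
cross section. Inserting these expansions into Eq.~(\ref{eq.Ni}), with $\hat{\bm x}+i\hat{\bm y}=-\sqrt2\,\bm e_{1}$,
determines $N_i$.

To obtain $N_f$, take the complex conjugate of the trace in Eq.~(\ref{eq.N}), and rotate by $\pi$ about $\bm k+\bm k'$ in the
center-of-mass (CM) frame. This exchanges the initial and final momenta and reverses $n$, and the two sign changes
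cancel. Hence $N_f$ equals $N_i$ with $\sigma_n$ moved from the incoming to the outgoing electron. Since $\sigma_y$
reverses helicity, the only change in Eq.~(\ref{eq.Ni}) is $b^h\to b^{-h}$. We arrive at
\be
e^2N_{i,f}=-mQS\,x^2\,\cK_{i,f},\qquad
\cK_{i,f}(z)=\sum_J\sum_{\lambda,a,a'}b^{\mp}_{a'a}\;c_\lambda\;d^J_{1+a,\lambda+a'}(\vartheta)\;\sigma^J_{\lambda a',a},
\label{eq.K}
\ee
with the upper sign for $\cK_i$. The Born amplitudes form the real matrix (see Appendix~\ref{app.born})
\be
b^h=\frac{e^{i\chi\sigma_y/2}}{\sqrt{1-r}}\left[(2-r)UF_1
-i\sigma_yQ\Big(MrG_M+\frac{U^2F_2}{MS}\Big)-h\,rG_M\big(U\sigma_z+MQ\sigma_x\big)\right],
\label{eq.b}
\ee
where $r=Q^2/S$, $F_1=G_M-F_2$, and
\be
\tan\frac\chi2=\frac{M}{W-q_2^0+|\bm q_2|}\tan\frac\vartheta2 .
\label{eq.chi}
\ee

Equation~(\ref{eq.K}) holds for any spin, and for the $\pi N$ and multipion continua as well as for resonances. For a narrow
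resonance of mass $M_R$,
\be
\sigma^J_{\lambda a',a}=4\pi M\,A_{\lambda a'}(zQ^2)\,A_{1a}(0)\,\delta(W^2-M_R^2),
\ee
where $A_{1,1/2}=A_{3/2}$, $A_{1,-1/2}=A_{1/2}$ and $A_{0,1/2}=(Q_2/|\bm q_2|)S_{1/2}$ are the usual electrocouplings, with
phases fixed by the definition of $H_{\lambda a}$. A state such as the $N(1680)\,5/2^+$ is therefore no harder to include
than the $\Delta(1232)$.

\subsection{Electron mass logarithms}
\label{ssec.logs}

The denominator of Eq.~(\ref{eq.virt}) is invariant under the rotation used above, so $N$ may be symmetrized under it. The
symmetrized numerator equals $(N_i+N_f)/2$ in both collinear directions. Following Ref.~\cite{BK}, we subtract this value and
use the known CM integral
\be
\int\frac{\dd\Omega_1}{Q_1^2Q_2^2}=\frac{2\pi\Lambda}{|\bm k_1|^2Q^2},\qquad \Lambda=2t\tanh t,\qquad
\sinh t=\frac{|\bm k_1|\,Q}{2m(k^0-E_1)} .
\ee
This gives
\be
B_n^{2\gamma}=-{\cal C}\int\frac{\dd E_1}{|\bm k_1|}\,\Lambda\,x^2\,\frac{\cK_i+\cK_f}{2}+B_n^{\rm reg},
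\qquad {\cal C}=\frac{mQS}{8\pi^2D}.
\label{eq.logs}
\ee
The subtracted numerator vanishes in both collinear directions and as $z\to0$. Its integral $B_n^{\rm reg}$ is therefore
$O(m)$, with no logarithm. For $E_1\gg m$ we have $\dd E_1/|\bm k_1|=\dd z/z$ and
\be
\Lambda\to L_z\equiv\ln\frac{z^2Q^2}{x^2m^2}.
\ee

Two known limits test Eq.~(\ref{eq.K}). At $z=0$ only $c_{-1}=-2$ survives and $\tan(\chi/2)=MQ/U$. The $h$-dependent part of $b^h$
is then proportional to $\sigma_z$, and it drops out because $d^J_{3/2,-1/2}=d^J_{1/2,-3/2}$. Thus
$\cK_i(0)=\cK_f(0)\equiv\cK_0$, as it must be for an electron at rest. The resulting double logarithm,
$-{\cal C}\cK_0L^2/4$, agrees at all angles with Eq.~(26) of Ref.~\cite{BK}, allowing for the phase convention of the $d$
functions. For $Q\to0$ we have $b^h\to2S$, $c_1\to2z/x$, $\vartheta\to0$ and $D\to4S^2$, so that
\be
B_n^{2\gamma}\to-\frac{mQ}{4\pi^2}\int\dd x\;x\,\sigma_\gamma\,L_z .
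\label{eq.fwd0}
\ee
For constant $\sigma_\gamma$ and $x_{\rm th}\to0$ this is $-mQ\sigma_\gamma(L-2)/8\pi^2$, the result of Ref.~\cite{AM}.

%=====================================================================
\section{Results for specific detectors}
\label{sec.res}

The mass $W$ is fixed by the electron momentum alone. A magnetic spectrometer that rejects electrons with $W>M+m_\pi$ therefore
has $B_n^\gamma=0$, and measures the TPE asymmetry. We now treat the other two methods of detection.

\subsection{Calorimeters}

Let an electron and a photon be merged when their laboratory opening angle is below $\delta$, with $m/E'\ll\delta\ll Q/E'$, where
$E'$ is the elastic laboratory energy. The angle $\theta_2$ between $\bm k_1$ and $\bm k'$ is then below $x\delta$. Inside the cone
\be
Q_1^2\simeq zQ^2,\qquad Q_2^2\simeq zE'^2\theta_2^2+\frac{x^2m^2}{z},\qquad
\dd\Phi=\frac{zE'^2\,\dd z\,\dd\Omega_1}{16\pi^3}.
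\ee
We may set $N=N_f$, since terms linear in $\theta_2$ vanish on azimuthal integration. Equation~(\ref{eq.master}) then gives
\be
B_n^\gamma=\frac{\cal C}{2}\int\frac{\dd z}{z}\,x^2\,\cK_f(z)\,L_\delta,\qquad
L_\delta=\ln\Big(1+\frac{z^2E'^2\delta^2}{m^2}\Big),
\label{eq.cal}
\ee
including the nonlogarithmic term, up to $O(m\delta^2)$. For $zE'\delta\gg m$, the effect on Eq.~(\ref{eq.logs}) is the replacement
\be
(\cK_i+\cK_f)\,L_z\ \longrightarrow\ \cK_i\,L_z+\cK_f\,\ln\frac{Q^2}{x^2E'^2\delta^2},
\ee
so the resolution takes the place of the electron mass in the final-state logarithm. The small-$z$ region of Eq.~(\ref{eq.cal})
contributes $\frac12{\cal C}\cK_0\ln^2(E'\delta/m)$, which cancels half of the $L^2$ term.

A calorimeter that does not identify charge also accepts a lone photon of nearly the elastic energy, accompanied by a soft electron in
any direction. If it does so for $E_1<\epsilon E'$, with $m/E'\ll\epsilon\ll1$, then $\Theta=1$ throughout the soft region and the
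$L^2$ term cancels completely. The neglected terms are $O(m\epsilon L)$.

\subsection{Recoil proton detection}

A measurement of the proton alone corresponds to a cut $v<\mu^2$. Define $\eta=\mu^2/Q^2$, and first take $\eta\ll x_{\rm th}$ with
$\mu^2\gg mE$. By Eq.~(\ref{eq.shell}) the region $Q_2^2<x\mu^2$ is removed. It contains the direction of $\bm k'$ for all $z$, and the
direction of $\bm k$ for $z<x\eta$. The double logarithm is absent, and at any scattering angle
\be
B_n=-\frac{\cal C}{2}\,L\int_{z>x\eta}\frac{\dd z}{z}\,x^2\,\cK_i(z)+O(m)+O(m\eta L).
\ee

At forward angles the restriction on $\eta$ can be dropped. Let $Q$ and $\mu$ be much larger than $m$, but small compared with hadronic
scales and with the photon energy. To leading order $J^\rho=2p^\rho$, and the elastic vertex does not act on the spins. Only transverse
photons contribute to the spin-averaged hadronic tensor, which is $e^2\cW^{ll'}=2xS\sigma_\gamma\delta^{ll'}$. The term
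$|{\cal M}_{\rm VCS}|^2$ has neither the Coulomb pole $1/Q^2$ nor a BH propagator, and is of higher order.

Consider the splitting $e\to e\gamma$, with relative transverse momentum $\bm\kappa$. We add the helicity-conserving current to
Eq.~(\ref{eq.flip}), and subtract the multiple of the photon momentum that removes its time component. The vertex is then
$\bm V/\sqrt z$, with
\be
\bm V(\bm\kappa)=\frac{1+z}{x}\,\bm\kappa+i\sigma_z\,\hat{\bm z}\times\bm\kappa+mx\,\bm\sigma_\perp\sigma_z .
\ee
Only products of the flip and nonflip terms survive in the spin trace,
\be
\Tr\big[\sigma_y\,\bm V^\dagger(\bm\kappa')\cdot\bm V(\bm\kappa)\big]=4imz\,(\bm\kappa-\bm\kappa')\cdot\hat{\bm x}.
\label{eq.VV}
\ee
Let $\bm\kappa$ refer to the final pair, whose total transverse momentum is $\bm Q=Q\hat{\bm x}$. Define
$d_c=(\bm\kappa+c\bm Q)^2+x^2m^2$, so that $v=d_0/xz$ and $Q_1^2=d_z/z$. In the standard small-angle form~\cite{BKS}, the amplitudes are
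\be
{\cal A}_{\rm VCS}\propto\frac{\bm V(\bm\kappa+z\bm Q)}{d_z},\qquad
{\cal M}_{\rm BH}\propto\frac{\bm V(\bm\kappa)}{d_0}-\frac{\bm V(\bm\kappa-x\bm Q)}{d_{-x}} .
\ee
The first BH term cancels the TPE integrand for $\kappa^2<xz\mu^2$, as in Sec.~\ref{ssec.cancel}. The second has the opposite sign, and by
Eq.~(\ref{eq.VV}) its numerator is larger by a factor $1/z$. Normalizing to Eq.~(\ref{eq.fwd0}), we find
\be
B_n^{2\gamma}+B_n^\gamma=-\frac{mQ}{4\pi^2}\int\dd x\;x\,\sigma_\gamma\,G(x,\eta),
\label{eq.fwd}
\ee
where
\be
G=\frac{z^2Q^2}{2\pi}\left[\int_{\kappa^2>xz\mu^2}\frac{\dd^2\kappa}{d_0\,d_z}
+\frac1z\int_{\kappa^2<xz\mu^2}\frac{\dd^2\kappa}{d_{-x}\,d_z}\right].
\label{eq.Gint}
\ee
The integrals are carried out in Appendix~\ref{app.fwd}. With $u_1=x\eta/z$ and $u_2=z\eta/x$, the result is $G=G_1+G_2$, where
\begin{subequations}
\label{eq.G}
\begin{align}
2G_1&=\begin{cases}
L_z+\ln\dfrac{1-u_1}{u_1}+z\ln\dfrac{1+\eta}{1-u_1}, & u_1<1,\\[10pt]
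\ln\dfrac{u_1}{u_1-1}+z\Big[L_z+\ln\dfrac{u_1-1}{x^2(1+\eta)}\Big], & u_1>1,
\end{cases}\\
2G_2&=\begin{cases}
z\ln\dfrac{1+\eta}{1-u_2}, & u_2<1,\\[10pt]
z\Big[L+\ln\dfrac{u_2-1}{z^2(1+\eta)}\Big], & u_2>1.
\end{cases}
\end{align}
\end{subequations}
The singularities at $u_{1,2}=1$ are integrable. For $\eta\to\infty$ one has $G\to z\ln(Q^2/x^2m^2)$, which also follows directly from
Eq.~(\ref{eq.Gint}).

For constant $\sigma_\gamma$ and $x_{\rm th}\to0$, the coefficient of $L$ in Eq.~(\ref{eq.fwd}) is that of TPE multiplied by
\be
f(\eta)=\tfrac12(1-y)^2+y^2-\tfrac23y^3,\qquad y=\frac{\eta}{1+\eta}.
\ee
Since $\dd f/\dd y=(1-y)(2y-1)$, this factor falls from $1/2$ at small $\eta$ to $7/24$ at $\eta=1$, and then rises to $1/3$. Hence
\be
\tfrac{7}{24}\le f\le\tfrac12
\ee
for every cut in the stated range. Including the constants, the two limits are
\be
B_n^{2\gamma}+B_n^\gamma=-\frac{mQ\sigma_\gamma}{8\pi^2}\times
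\begin{cases}
\frac12\,(L-\ln\eta-3), & \eta\ll1,\\[2pt]
\frac13\,(L+\frac53), & \eta\gg1,
\end{cases}
\label{eq.lim}
\ee
where TPE alone gives $L-2$ for the last factor.

\subsection{Estimates at the A4 and G0 kinematics}

The numbers below are obtained by direct substitution in the formulas above. They indicate the size of the effect, and do not include
the detailed response of either detector.

Seven A4 crystals cover the range from $30^\circ$ to $40^\circ$, and the energy is summed over $3\times3$ clusters~\cite{A4c}. This
suggests $\delta\approx0.04$. We take the $\Delta(1232)$ to be a narrow magnetic dipole excitation, with $A_{3/2}=\sqrt3A_{1/2}$ and
$S_{1/2}=0$. Equation~(\ref{eq.K}) becomes $\cK=4\pi MA_{1/2}(zQ^2)A_{1/2}(0)\,\delta(W^2-M_R^2)\,\hat k$, with
\begin{align}
\hat k={}&c_1\,\bar c\,\big[3\bar c^2b_{++}+(1-3\bar s^2)b_{--}+3\bar c\bar s\,(b_{+-}-b_{-+})\big]\nonumber\\
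&+c_{-1}\,\bar s\,\big[3\bar s^2b_{-+}+(2-3\bar s^2)b_{+-}-3\bar c\bar s\,(b_{++}+b_{--})\big],
\end{align}
where $\bar c=\cos(\vartheta/2)$ and $\bar s=\sin(\vartheta/2)$. The ratio of $B_n^\gamma$ to the logarithmic part of $B_n^{2\gamma}$ is
${\cal R}=-\hat k_fL_\delta/[(\hat k_i+\hat k_f)L_z]$. It does not depend on the electrocouplings, and is listed in
Table~\ref{tab.A4}.

\begin{table}[t]
\caption{Real photon term for a narrow $\Delta(1232)$ at A4 kinematics, with $\delta=0.04$, $M=0.938$~GeV, $M_R=1.232$~GeV, and dipole form
factors $G_E=G_M/2.793=(1+Q^2/0.71\,{\rm GeV}^2)^{-2}$. The functions $\hat k_{i,f}$ are in GeV$^2$.}
\label{tab.A4}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$E_{\rm lab}$ (GeV) & $\theta_{\rm lab}$ & $z$ & $\vartheta$ & $\cosh\psi$ & $\hat k_i$ & $\hat k_f$ & $L_z$ & $L_\delta$ & ${\cal R}$\\
\hline
0.420 & $34.1^\circ$ & 0.191 & $53^\circ$ & 1.37 & 4.6 & 4.4 & 9.4 & 3.6 & $-0.18$\\
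0.510 & $34.1^\circ$ & 0.333 & $61^\circ$ & 1.70 & 8.2 & 7.6 & 11.3 & 5.0 & $-0.21$\\
0.855 & $34.1^\circ$ & 0.602 & $85^\circ$ & 2.38 & 18.5 & 16.3 & 14.5 & 7.1 & $-0.23$\\
0.420 & $145^\circ$ & 0.191 & $158^\circ$ & 1.02 & 1.6 & 1.5 & 11.2 & 2.6 & $-0.11$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The reduction is about 20\% at forward angles and about half as large at backward angles. Taking $\delta=0.06$ increases $|{\cal R}|$ by
0.03--0.04. With $A_{1/2}^2\approx0.021$~GeV$^{-1}$, and neglecting its variation over the small range of $zQ^2$, the first two rows
correspond to $B_n^\gamma\approx+6$ and $+5$~ppm. The experimental errors at these points are 0.7 and 0.9~ppm~\cite{A4c}.

The correction has the sign required by the data, and it is larger at forward angles, where the disagreement with Ref.~\cite{PV} is found.
Events inside the cone are nevertheless not enough to close the gap to Ref.~\cite{ABM}, which exceeds 20~ppm at these two points. Events with
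a lone photon give a further cancellation, which we have not estimated because it depends on the energy cuts and the resonance line shape.

For G0, at $Q^2=0.15$~GeV$^2$ we have $L=13.3$. Equation~(\ref{eq.lim}) then multiplies the TPE asymmetry by about 0.56 for $\eta=0.1$, and by
0.44 for $\eta\gg1$. This can be compared with HAPPEX, which used a spectrometer at the same beam energy of 3.03~GeV. The measured values are
$-4.06\pm1.17$~ppm for G0~\cite{G0f} and $-6.80\pm1.54$~ppm for HAPPEX at $Q^2=0.099$~GeV$^2$~\cite{HAPPEX}. Their ratio is $0.60\pm0.22$,
whereas the TPE calculation of Ref.~\cite{ABM} gives 1.17. A suppression of the expected size is thus favored. We regard this as suggestive
only, since $Q$ is not small on hadronic scales and a time-of-flight selection is not a sharp cut on $v$.

%=====================================================================
\section{Conclusions}
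\label{sec.con}

We have shown that the beam normal asymmetry measured with a calorimeter or a recoil detector contains a real photon term of the same order as
TPE, enhanced by the same mass logarithms. Up to power corrections in the resolution, its effect is to remove the accepted region from the
unitarity integral, as expressed by Eq.~(\ref{eq.master}). The three methods of detection therefore measure different observables at leading
order.

The coefficients of the logarithms are given at all angles by Eq.~(\ref{eq.K}). This formula covers intermediate states of any spin and parity,
including the nonresonant continuum, and reproduces the known double logarithm and forward limit. It determines the narrow cone correction
(\ref{eq.cal}) completely. For recoil detection at forward angles, Eqs.~(\ref{eq.fwd}) and (\ref{eq.G}) require only the photoabsorption cross
section, and imply a reduction by a factor of roughly two.

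We have not evaluated the nonlogarithmic part $B_n^{\rm reg}$ of TPE, and we do not claim a complete explanation of the A4 forward data. The
natural next step is to evaluate Eq.~(\ref{eq.real}) with empirical multipoles and the actual A4 and G0 acceptances. Our result could also be
tested directly, by measuring $B_n$ at the same kinematics with a spectrometer and with a calorimeter.

%=====================================================================
\appendix
\section{Born amplitudes in the rest frame of the intermediate state}
\label{app.born}

We use chiral spinors $u=(u_L,u_R)$ and eigenstates $|\pm\rangle$ of $\sigma_z$. The initial proton moves along $-\hat{\bm z}$ with
$p^0-p^z=W$, and its spinors are
\be
u_+=\Big(\sqrt W|+\rangle,\ \frac{M}{\sqrt W}|+\rangle\Big),\qquad
u_-=\Big(\frac{M}{\sqrt W}|-\rangle,\ \sqrt W|-\rangle\Big).
\ee
The final proton has $p'^0-p'^z=W'\equiv(1-r)W$ and $p'^x=-QU/S$. With $\beta=p'^x/W'$, its light-front spinors are
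\be
\tilde u_+=\Big(\sqrt{W'}\big(|+\rangle-\beta|-\rangle\big),\ \frac{M}{\sqrt{W'}}|+\rangle\Big),\qquad
\tilde u_-=\Big(\frac{M}{\sqrt{W'}}|-\rangle,\ \sqrt{W'}\big(|-\rangle+\beta|+\rangle\big)\Big).
\ee
As matrices in the spin labels, their products are
\begin{subequations}
\begin{align}
\sqrt{1-r}\;\bar{\tilde u}\,u&=(2-r)M+i\sigma_y\,QU/S,\\
\sqrt{1-r}\;\bar{\tilde u}\,\slashed j_h\,u&=(2-r)U-i\sigma_y\,MQr-h\,r\,(U\sigma_z+MQ\sigma_x).
\end{align}
\end{subequations}
Since $j_h\cdot(p+p')=2U$, the Born amplitude is $G_M$ times the second line minus $F_2U/M$ times the first. This is the bracket in
Eq.~(\ref{eq.b}).

The states with spin projection $a'$ along $\bm q_2$ have right-handed components
$u'_{R}=\sqrt M\,e^{-i\vartheta\sigma_y/2}\,e^{-Y\sigma_z/2}|a'\rangle$, where $Me^{Y}=W-q_2^0+|\bm q_2|$. They differ from the states
$\tilde u$ by a spin rotation $e^{-i\chi\sigma_y/2}$. Comparing the $|-\rangle$ components of $u_R$ gives
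$\tan(\chi/2)=e^{-Y}\tan(\vartheta/2)$, which is Eq.~(\ref{eq.chi}). As a check, $\frac12\Tr[b^h(b^h)^T]=D$.

\section{Integrals for the forward limit}
\label{app.fwd}

Both integrals in Eq.~(\ref{eq.Gint}) have two poles on the $x$ axis, at positions $\kappa_1$ and $\kappa_2$. Let $t=\kappa^2$. For $m=0$ each
factor is a Poisson kernel,
\be
\frac{1}{(\bm\kappa-\kappa_j\hat{\bm x})^2}=\frac{1}{|t-\kappa_j^2|}\sum_{n=-\infty}^\infty\rho_j^{|n|}e^{in\varphi},
\ee
where $\rho_j$ is whichever of $\kappa/\kappa_j$ and $\kappa_j/\kappa$ has modulus below one. The azimuthal average of the product of the two sums
is $(1+\rho_1\rho_2)/(1-\rho_1\rho_2)$. In partial fractions, the averaged integrand is
\be
\frac{1}{(\kappa_1-\kappa_2)^2}\sum_{j=1,2}\left[\frac{1}{|t-\kappa_j^2|}+\frac{{\rm sgn}(\kappa_j^2-t)}{t-\kappa_1\kappa_2}\right].
\label{eq.avg}
\ee
The mass matters only near $t=\kappa_j^2$, where $|t-\kappa_j^2|$ is replaced by
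$[(t-\kappa_j^2+x^2m^2)^2+4\kappa_j^2x^2m^2]^{1/2}$. For small $m$,
\be
\int_0^{t_0}\frac{\dd t}{|t-\kappa_j^2|}\to
\begin{cases}
-\ln(1-t_0/\kappa_j^2), & t_0<\kappa_j^2,\\
\ln[(t_0-\kappa_j^2)/x^2m^2], & t_0>\kappa_j^2,
\end{cases}
\ee
and in our case $t_0=xz\mu^2$.

The first integral in Eq.~(\ref{eq.Gint}) has $(\kappa_1,\kappa_2)=(-zQ,0)$, and gives the terms of $G_1$ that do not carry the prefactor $z$. The
second has $(\kappa_1,\kappa_2)=(-zQ,xQ)$, so that $t_0/\kappa_j^2=u_j$ and $-t_0/\kappa_1\kappa_2=\eta$. The $j=1$ term of Eq.~(\ref{eq.avg}) then
completes $G_1$, and the $j=2$ term gives $G_2$.

%=====================================================================
\end{document}
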